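\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\shd}{\operatorname{sh}_\delta}
\newcommand{\chd}{\operatorname{ch}_\delta}
\newcommand{\thd}{\operatorname{th}_\delta}

\begin{document}
\title[Total squared mean curvature and $n+1$ eigenvalues]{Total squared mean curvature and the first $n+1$ eigenvalues under an upper curvature bound}
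\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $n$-manifold isometrically immersed, with any co-dimension, in a Cartan-Hadamard manifold of sectional curvature $\le\delta<0$. For $n\ge2$ we prove that
$$\frac{n+1}{\lambda_1^{-1}+\dots+\lambda_{n+1}^{-1}}\le n\Big(\delta+\frac1{\Vol M}\int_M|H|^2\Big),$$
and we characterize equality. The number $n+1$ of eigenvalues is optimal. The result also holds for $\delta=0$, and for $\delta>0$ in convex balls of radius $<\pi/(2\sqrt\delta)$. For $n=1$ we find the optimal lower bound of the total squared curvature at every length $l$. It shows that the inequality holds for all closed curves of length $l$ exactly when $l\sqrt{-\delta}\le2\sqrt3\,\pi$, and it confirms a conjecture of Langer and Singer from 1984.
\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy $\int_M|H|^2$ of a submanifold controls the bottom of its spectrum. Let $M$ be a closed connected Riemannian $n$-manifold, and let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of its Laplacian. Suppose that $M$ is isometrically immersed in a complete manifold $N^{n+k}$, and let $H$ be the trace of the second fundamental form divided by $n$. Manifolds, immersions and curves are smooth unless otherwise stated.

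In 1977 Reilly \cite{Reilly} proved the case $N=\R^{n+k}$, $\delta=0$ of the inequality
\begin{equation}\label{ineq-Heintze}
\lambda_1\le n\Big(\delta+\frac1{\Vol M}\int_M|H|^2\Big).
\end{equation}
Heintze \cite{Heintze} extended it to submanifolds of a convex ball of radius $R$ and sectional curvature $\le\delta$, provided that $\delta\ge0$ and $R\sqrt\delta\le\frac\pi4$. For $\delta<0$ the inequality fails for some long curves, and he asked whether it is true for ``small'' submanifolds. In dimension $n\ge2$ it turned out to need no smallness. This was shown by El Soufi and Ilias \cite{EI} in hyperbolic space, and by Niu and Xu \cite{NX} in every Cartan-Hadamard manifold of curvature $\le\delta<0$.

More recently, $\lambda_1$ in \eqref{ineq-Heintze} has been replaced by the harmonic mean of $\lambda_1,\dots,\lambda_n$. Chen \cite{Chen} did so in space forms. Chen and Gao \cite{CG} did so in Cartan-Hadamard manifolds, and for $\delta>0$ under the condition $R\sqrt\delta\le\frac12\arctan\frac n{\sqrt{2n+1}}$. But the first eigenvalue of a round $n$-sphere has multiplicity $n+1$, which suggests that one more eigenvalue should be under control, as in Hersch's theorem \cite{Hersch} on $S^2$.

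Our main result confirms this. We call a closed metric ball \emph{convex} if any two of its points are joined by a unique minimal geodesic of $N$, and this geodesic stays in the ball. All balls of a Cartan-Hadamard manifold are convex. Let $\shd$ be the solution of $f''+\delta f=0$ with $f(0)=0$ and $f'(0)=1$.

\begin{theo}\label{thm-main}
Let $M$ be a closed connected submanifold of dimension $n\ge2$ and co-dimension $k\ge1$, immersed in a convex ball $B=\bar B(o,R)\subset N$ on which the sectional curvature is $\le\delta$. If $\delta>0$, assume that $R\sqrt\delta<\frac\pi2$. Then
\begin{equation}\label{ineq-main}
\frac{n+1}{\lambda_1^{-1}+\dots+\lambda_{n+1}^{-1}}\le n\Big(\delta+\frac1{\Vol M}\int_M|H|^2\Big).
\end{equation}

Equality holds if and only if, for some $p\in B$ and $R_0>0$, $M$ is minimally immersed in the metric sphere $S(p,R_0)$, the map $\frac{\shd(R_0)}{R_0}\exp_p^{-1}:M\to T_pN$ is an isometric immersion, and $\lambda_1=n/\shd^2(R_0)$. In that case $\lambda_1=\dots=\lambda_{n+1}$.
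\end{theo}

Theorem \ref{thm-main} strengthens the main theorems of \cite{NX} and \cite{CG}, and for $\delta>0$ it doubles Heintze's radius. By lifting to the universal cover, it applies to all null-homotopic immersions in a complete manifold of curvature $\le\delta\le0$. Metric spheres in space forms show that $\lambda_{n+2}$ cannot be included in the mean. Nor does the theorem hold for the geometric or the arithmetic mean; see Remark \ref{rem-mean}.

The closest result on $n+1$ eigenvalues is due to Wang and Zeng \cite{WZ}. They bound $\lambda_1^{-1}+\dots+\lambda_{n+1}^{-1}$ sharply within conformal classes, by refining the conformal volume method of Li and Yau \cite{LY}. The conformal volume of a surface in a space form is at most $\int_M(\delta+|H|^2)$, so we claim no novelty for that case. For $n\ge3$, however, this integral is not conformally invariant, and a general $N$ has no conformal map to a sphere. We start instead from the balancing maps introduced in OpenAI's work on the Cartan-Hadamard conjecture \cite{OpenAI} (see also \cite{ADNR}). The new step is to project them, along confocal quadrics, onto an ellipsoid whose axes are determined by the spectrum.

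We now turn to the remaining dimension $n=1$, with $\delta<0$. A closed curve $\gamma$ of length $l$ has $\lambda_1=\lambda_2=4\pi^2/l^2$. So both \eqref{ineq-Heintze} and \eqref{ineq-main} become
\begin{equation}\label{ineq-curve}
\int_\gamma\kappa^2ds\ge\frac{4\pi^2}l-\delta l,
\end{equation}
where $\kappa$ is the geodesic curvature. For $l\sqrt{-\delta}\le2\pi$ this was proved by Langer and Singer \cite{LS} in the hyperbolic plane, and in \cite{NX} in general. Langer and Singer also proved the length-independent bound
\begin{equation}\label{ineq-LS}
\int_\gamma\kappa^2ds\ge4\pi\sqrt{-\delta}
\end{equation}
in the hyperbolic plane, and conjectured it in all Cartan-Hadamard manifolds of curvature $\le\delta$; see \cite[Conjecture 1.3]{NX}. For long curves, the bound obtained in \cite{NX} is $8\pi^2/l$.

Our second theorem gives the optimal bound at each length. Let $\KK(q)$, $\EE(q)$ be the complete elliptic integrals and $\dn(\cdot,q)$ the Jacobi function of modulus $q$. For $l\le2\sqrt3\,\pi$, let $\Gamma_l$ be the circle of length $l$ in the plane $\HH^2$ of curvature $-1$. For $l>2\sqrt3\,\pi$, we will show that there is exactly one $q=q_l\in(0,1)$ for which
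\begin{equation}\label{def-kappa}
\kappa_q(s)=a\dn\Big(\frac{as}2,q\Big),\qquad a=\frac{8\KK(q)}l,
\end{equation}
is the curvature of a closed convex curve of length $l$ in $\HH^2$. It is the root of the explicit equation \eqref{eq-closing}. Let $\Gamma_l$ be this oval. Then
$$\mathcal E(l):=\int_{\Gamma_l}\kappa^2ds=
\begin{cases}
l+4\pi^2/l,& l\le2\sqrt3\,\pi,\\
64\,\KK(q_l)\EE(q_l)/l,& l>2\sqrt3\,\pi.
\end{cases}$$

\begin{theo}\label{thm-curve}
Every regular closed curve $\gamma$ of length $l$ in a Cartan-Hadamard manifold $N$ of sectional curvature $\le-1$ satisfies
$$\int_\gamma\kappa^2ds\ge\mathcal E(l).$$
Equality holds if and only if $\gamma$ is the image of $\Gamma_l$ under a distance-preserving map from the convex domain bounded by $\Gamma_l$ into $N$.

Moreover, $4\pi<\mathcal E(l)<l+4\pi^2/l$ for $l>2\sqrt3\,\pi$, and $\mathcal E(l)\to16$ as $l\to\infty$.
\end{theo}

Rescaling gives the exact meaning of ``small'' in Heintze's question, together with the conjecture of Langer and Singer.

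\begin{cor}\label{cor-curve}
Let $\gamma$ be a null-homotopic regular closed curve of length $l$ in a complete manifold of sectional curvature $\le\delta<0$.
\begin{enumerate}
\item If $l\sqrt{-\delta}\le2\sqrt3\,\pi$, then \eqref{ineq-curve} holds. For every larger $l$ it fails for a convex curve in the plane of curvature $\delta$.
\item Inequality \eqref{ineq-LS} holds for every $l$. It is an equality exactly when the lift of $\gamma$ to the universal cover bounds a totally geodesic round disk of curvature $\delta$ and perimeter $2\pi/\sqrt{-\delta}$.
\end{enumerate}
\end{cor}

Part (1) also answers the problem at the end of \cite{NX}, without assuming that the curve is simple or that the ambient curvature is bounded below.

The reduction of Theorem \ref{thm-curve} to $\HH^2$ rests on Reshetnyak's majorization theorem \cite{Resh}. This was used by Ghomi \cite{Ghomi} to prove a Schur comparison theorem, and Ghomi and Stavroulakis \cite[\S5]{GS} showed that a curve can be majorized without increasing its curvature. Inequality \eqref{ineq-LS} already follows by combining that fact with the planar theorem of \cite{LS}, although we have not seen this stated. The threshold $2\sqrt3\,\pi$ and the function $\mathcal E$ require in addition the solution of the planar problem with fixed length.

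\section{Proof of Theorem \ref{thm-main}}

Put $\chd=\shd'$ and $\thd=\shd/\chd$, so that $\chd^2+\delta\shd^2=1$. Let $m=n+k+1$. Minimal geodesics in $B$ are unique and, by the bounds on curvature and radius, free of conjugate points. Hence $\exp_p^{-1}x$ is smooth in $(p,x)\in B\times B$. We identify each $T_pN$, $p\in B$, with $T_oN=\R^{m-1}$ by parallel translation along the geodesic from $o$.

Given $p\in B$, write $r=d(p,\cdot)$ and $\exp_p^{-1}=r\theta$. For $t\in\R$ with $e^{2t}>\delta$, the \emph{balancing map} $\Phi_{p,t}:B\to S^{m-1}$ of \cite{OpenAI} and its \emph{scale factor} $\rho$ are
\begin{equation}\label{def-Phi}
\Phi_{p,t}=\Big(\frac{2z}{1+z^2}\,\theta,\ \frac{1-z^2}{1+z^2}\Big),\qquad
\rho=\frac{2z}{(1+z^2)\shd(r)},\qquad z=e^t\thd\Big(\frac r2\Big).
\end{equation}
Both are smooth on $B$, and
\begin{equation}\label{def-U}
U:=\frac1\rho=e^{-t}+(e^t-\delta e^{-t})\shd^2\Big(\frac r2\Big).
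\end{equation}
In particular $\rho\le e^t$, and $\rho$ is strictly decreasing in $r$.

Theorem \ref{thm-main} is a consequence of the following supply of test functions, which is proved in the next section.

\begin{pro}[Test maps]\label{prop-test}
Under the assumptions of Theorem \ref{thm-main}, let $u_0=1,u_1,\dots,u_{m-1}$ be continuous functions on $M$, and let
\begin{equation}\label{def-alpha}
\alpha_1\ge\dots\ge\alpha_{n+1}=\dots=\alpha_m>0,\qquad\alpha_1+\dots+\alpha_{n+1}=1.
\end{equation}
Then there is a smooth map $y=(y_1,\dots,y_m):M\to S^{m-1}$ such that
\begin{gather}
\int_My_iu_j=0\qquad(0\le j<i\le m),\label{eq-orth}\\
\sum_{i=1}^m\alpha_i\int_M|\nabla y_i|^2\le\frac n{n+1}\int_M(\delta+|H|^2).\label{ineq-test}
\end{gather}

Moreover, if \eqref{ineq-test} is an equality for this map, then all $\alpha_i$ are equal and $y=Q\Phi_{p,t}$ for some $p$, $t$ and $Q\in O(m)$. In that case $|dy(w)|=\rho|w|$ for all $w\in TM$, and $H=(\nabla^N\log\rho)^\bot$.
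\end{pro}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u_0=1,u_1,\dots$ be mutually orthogonal eigenfunctions for $\lambda_0,\lambda_1,\dots$. Put
$$\Lambda=\big(\lambda_1^{-1}+\dots+\lambda_{n+1}^{-1}\big)^{-1},\qquad\alpha_i=\frac\Lambda{\min\{\lambda_i,\lambda_{n+1}\}}.$$
Then \eqref{def-alpha} holds and $\alpha_i\lambda_i\ge\Lambda$. Let $y$ be given by Proposition \ref{prop-test}. By \eqref{eq-orth} and Rayleigh's principle, $\lambda_i\int_My_i^2\le\int_M|\nabla y_i|^2$. Hence
$$\Lambda\Vol M=\sum_i\Lambda\int_My_i^2\le\sum_i\alpha_i\int_M|\nabla y_i|^2\le\frac n{n+1}\int_M(\delta+|H|^2),$$
which is \eqref{ineq-main}.

Suppose that equality holds. Then $\lambda_1=\dots=\lambda_{n+1}$ and $y=Q\Phi_{p,t}$ by Proposition \ref{prop-test}, and $\Delta y=-\lambda_1y$ by equality in Rayleigh's principle. Since $|y|=1$, we get $\lambda_1=|dy|^2=n\rho^2$. So $\rho$ is constant on $M$, and thus $r\equiv R_0$. The last coordinate of $\Phi_{p,t}$ is then a constant of mean zero. This gives $z=1$, $\Phi_{p,t}=(\theta,0)$ and $\rho=1/\shd(R_0)$ on $M$. Therefore $\shd(R_0)\theta$ is an isometric immersion and $\lambda_1=n/\shd^2(R_0)$. Finally $H$ is radial, so $M$ is minimal in $S(p,R_0)$.

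Conversely, assume the three conditions of the theorem. For a unit vector $w\in TM$, let $J$ be the Jacobi field along the geodesic from $p$ with $J(0)=0$ and $J(R_0)=w$. By Rauch's theorem $|J|/\shd$ is nondecreasing. Its initial value is $|d\theta(w)|=1/\shd(R_0)$, so it is constant. Thus $\Hess r(w,w)=\chd(R_0)/\shd(R_0)$. By minimality in the sphere, $\delta+|H|^2=1/\shd^2(R_0)$. The right hand side of \eqref{ineq-main} therefore equals $\lambda_1$, which is at most the left hand side.
\end{proof}

\begin{rem}\label{rem-mean}
For surfaces in $\HH^3$, \eqref{ineq-main} fails for the geometric mean, and hence for the arithmetic mean.

Let $g_0$ be the round metric on $S^2$, and let $f>0$ be smooth with mean $1$. Consider the surfaces $M_\varepsilon=\{(1-\varepsilon f(x)^{-1/2})x:x\in S^2\}$ in the Poincar\'e ball. As $\varepsilon\to0$, their induced metrics multiplied by $\varepsilon^2$ tend to $fg_0$. By conformal invariance, $\int_{M_\varepsilon}(|H|^2-1)$ is the Euclidean Willmore energy of $M_\varepsilon$, which tends to $4\pi$. So the inequality for the geometric mean would imply $\lambda_1\lambda_2\lambda_3\le8$ for $fg_0$.

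Take $f=1+\tau h$ with $h=x_1^2-x_2^2$. The eigenvalue $2$ of $g_0$ is simple in each symmetry class of the coordinate reflections in which it occurs. Also, $hx_i$ is a multiple of $x_i$ plus an eigenfunction with eigenvalue $12$. Expanding $-\Delta u=\lambda fu$ in $\tau$ gives, up to the order of the indices,
$$\frac2{\lambda_i}=1+\tau h_i+\frac{\tau^2}5(s_i-h_i^2)+O(\tau^3),$$
where $h_i$ and $s_i$ are the means of $3hx_i^2$ and $3h^2x_i^2$. Here $(h_1,h_2,h_3)=(\frac25,-\frac25,0)$ and $\sum s_i=\frac45$. Hence $\sum\log(2/\lambda_i)=-\frac8{125}\tau^2+O(\tau^3)$, and $\lambda_1\lambda_2\lambda_3>8$ for small $\tau\ne0$.
\end{rem}

\section{Willmore energy and test maps}

This section proves Proposition \ref{prop-test}. The first lemma is the computation behind the Sobolev inequality of \cite{OpenAI}; see \cite[\S2]{ADNR} for hypersurfaces. We include the proof in arbitrary co-dimension.

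\begin{lem}[cf. \cite{OpenAI,ADNR}]\label{lem-rho}
We have $|d\Phi_{p,t}(w)|\le\rho|w|$ for all tangent vectors $w$ of $B$, and
\begin{equation}\label{ineq-rho}
\int_M\rho^2+\int_M\big|H-(\nabla^N\log\rho)^\bot\big|^2\le\int_M(\delta+|H|^2).
\end{equation}
\end{lem}

\begin{proof}
The map $\Phi_{p,t}$ is the inverse stereographic image of $z\theta$, and $dz=z\,dr/\shd(r)$. So it pulls the round metric back to $\rho^2(dr^2+\shd^2(r)|d\theta|^2)$. By Rauch's theorem this is at most $\rho^2g_N$.

By \eqref{def-U}, $U'(r)=C\shd(r)$ with $C=\frac12(e^t-\delta e^{-t})>0$. Hessian comparison gives $\Hess U\ge U''g_N$, whence $\Delta_MU\ge nU''+n\langle H,\nabla^NU\rangle$. We also have
$$2UU''-(U')^2=1-\delta U^2,$$
since the two sides agree at $r=0$ and have the same derivative. With $Z=\nabla^N\log U$, it follows that
\begin{align*}
\frac2n\Delta_M\log U&\ge\rho^2-\delta+|Z|^2+2\langle H,Z\rangle-\frac2n|Z^\top|^2\\
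&=\rho^2-\delta-|H|^2+|H+Z^\bot|^2+\Big(1-\frac2n\Big)|Z^\top|^2.
\end{align*}
Now integrate over $M$ and use $n\ge2$.
\end{proof}

Let $A=\operatorname{diag}(\alpha_1,\dots,\alpha_m)$ be as in \eqref{def-alpha}. Since $\alpha_1<1$, each $x\in\R^m$ with $|x|\ge1$ determines a unique $\sigma=\sigma(x)>0$, smooth in $x$, by
\begin{equation}\label{def-sigma}
\sum_{i=1}^m\frac{x_i^2}{\alpha_i+\sigma}=1.
\end{equation}
We define
$$Y(x)=(A+\sigma I)^{-1/2}x\in S^{m-1},\qquad\Pi(x)=A^{1/2}Y(x).$$
These are classical objects. The number $\sigma$ is one of Jacobi's elliptic coordinates, and $\Pi$ is Ivory's correspondence from the confocal ellipsoid through $x$ to the ellipsoid with semi-axes $\sqrt{\alpha_i}$. The map $Y$ commutes with sign changes of the coordinates. Since $\alpha_i+\sigma\le2|x|^2$, it also satisfies
\begin{equation}\label{ineq-acute}
\langle Y(x),x\rangle\ge|x|/\sqrt2.
\end{equation}

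\begin{lem}[Key lemma]\label{lem-key}
Let $|x|\ge1$, and let $L:\R^n\to\R^m$ be linear with operator norm at most $1$. Then the Hilbert-Schmidt norm of $d\Pi_x\circ L$ satisfies
$$|d\Pi_x\circ L|^2\le\frac n{n+1}.$$
If equality holds, then $|x|=1$, $d\sigma_x\circ L=0$, and $L$ is an isometry into the eigenspace of $A-xx^T$ for the eigenvalue $\sigma/n$.
\end{lem}

\begin{proof}
Put $D=A+\sigma I$, $G=A^{1/2}D^{-1/2}$ and $\nu=D^{-1}x$. Then $\Pi(x)=Gx$ and $\langle x,\nu\rangle=1$. Differentiation gives
\begin{equation}\label{eq-dPi}
d\sigma(w)=\frac{2\langle w,\nu\rangle}{|\nu|^2},\qquad d\Pi(w)=G\Big(w-\frac{\langle w,\nu\rangle}{|\nu|^2}\nu\Big).
\end{equation}

Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $S=A-xx^T$. By interlacing, $\alpha_j\ge\mu_j\ge\alpha_{j+1}>0$ for $j<m$. In particular $\mu_j=\alpha_{n+1}$ for $n<j<m$. Since $S\nu=-\sigma\nu$, we have $\mu_m=-\sigma$, and $\nu^\bot$ has an orthonormal basis $w_1,\dots,w_{m-1}$ with $Sw_j=\mu_jw_j$. Taking the trace of $S$ and using \eqref{def-alpha}, we obtain
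\begin{equation}\label{eq-trace}
\sigma=\mu_1+\dots+\mu_n+|x|^2-1\ge\mu_1+\dots+\mu_n.
\end{equation}

Apply $D^{-1}$ to $(D-xx^T)w_i=(\sigma+\mu_i)w_i$ and pair the result with $w_j$. This gives $\langle D^{-1}w_i,w_j\rangle=\langle w_i,w_j\rangle/(\sigma+\mu_i)$. As $G^2=I-\sigma D^{-1}$, we see from \eqref{eq-dPi} that $d\Pi(\nu)=0$ and
$$\langle d\Pi(w_i),d\Pi(w_j)\rangle=\frac{\mu_i}{\sigma+\mu_i}\langle w_i,w_j\rangle.$$
The numbers $|L^Tw_j|^2$ lie in $[0,1]$ and their sum is at most $n$. Therefore
$$|d\Pi\circ L|^2=\sum_{j<m}\frac{\mu_j}{\sigma+\mu_j}|L^Tw_j|^2\le\sum_{j=1}^n\frac{\mu_j}{\sigma+\mu_j}\le n\,\frac{\sigma/n}{\sigma+\sigma/n}=\frac n{n+1}.$$
The last inequality holds by \eqref{eq-trace}, because $\mu\mapsto\mu/(\sigma+\mu)$ is strictly increasing and strictly concave.

Equality in the last inequality forces $|x|=1$ and $\mu_1=\dots=\mu_n=\sigma/n$. Equality in the first then forces $\sum_j|L^Tw_j|^2=n$, and $L^Tw_j=0$ whenever $\mu_j<\sigma/n$. So $L$ is an isometry into the stated eigenspace, which is orthogonal to $\nu$.
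\end{proof}

Since $Y$ is not linear, the relations \eqref{eq-orth} cannot be arranged by first balancing and then rotating, as in \cite{Chen,CG}. We solve all of them at once, by a Borsuk-Ulam type version of Hersch's degree argument \cite{Hersch}.

\begin{proof}[Proof of Proposition \ref{prop-test}]
Let $d\bar v$ be the volume measure of $M$ divided by $\Vol M$.

\emph{Step 1: a family of maps avoiding the open unit ball.}
Fix $t_0$ with $e^{2t_0}>\delta$ and $e^{t_0}R<\frac\pi2$. For $\omega=(v,t)\in\R^{m-1}\times\R$, let $v_*$ be the point of the ball $\{|\cdot|\le R\}$ nearest to $v$, and let $t_*=\max\{t,t_0\}$. Put $p=\exp_ov_*$, so that $\exp_p^{-1}o=-v_*$. Define
$$\Phi_\omega=\Phi_{p,t_*},\qquad\eta(\omega)=(v_*-v,0)+(t_*-t)\Phi_\omega(o),\qquad\Psi_\omega=\Phi_\omega+\eta(\omega).$$

If $v\ne v_*$, then $p\in\partial B$, and the convexity of $B$ gives
\begin{equation}\label{ineq-side}
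\langle\Phi_\omega(x),(v,0)\rangle\le0\qquad(x\in B).
\end{equation}
If $t\ne t_*$, then $\Phi_\omega$ is $e^{t_0}$-Lipschitz by Lemma \ref{lem-rho}, so
\begin{equation}\label{ineq-bottom}
\langle\Phi_\omega(x),\Phi_\omega(o)\rangle\ge c_0:=\cos(e^{t_0}R)>0\qquad(x\in B).
\end{equation}
Thus the three summands of $\Psi_\omega$ have pairwise nonnegative inner products, and
\begin{equation}\label{ineq-Psi}
|\Psi_\omega|^2\ge1+|\eta|^2,\qquad|\eta|^2\ge|v-v_*|^2+|t-t_*|^2.
\end{equation}

\emph{Step 2: the behavior for large parameters.}
Let $\Omega=\{|v|\le T,\ |t|\le T\}$, and put
$$\xi(\omega)=\int_M\Psi_\omega\,d\bar v,\qquad e(\omega)=\int_M|\Psi_\omega-\xi(\omega)|\,d\bar v.$$
Note that $e\le1$, since $\Psi_\omega-\xi$ is the deviation of the unit vector $\Phi_\omega$ from its mean. For $T$ large, we examine the three faces of $\partial\Omega$.

On the face $|v|=T$, we have $\langle\xi,(v,0)\rangle<0$ by \eqref{ineq-side}. On the face $t=-T$, take $x=p$ in \eqref{ineq-bottom}. It shows that the last coordinate of $\xi$ is at least $(T+t_0)c_0-1>0$. On both faces $|\xi|\ge|\eta|-1\ge3$, by \eqref{ineq-Psi}.

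For the face $t=T$, note that the volume of the part of $M$ within distance $\varepsilon$ of $p$ tends to $0$ with $\varepsilon$, uniformly in $p$. Hence $\Phi_{p,t}\to(0,-1)$ in $L^1(M)$ as $t\to\infty$, uniformly in $p\in B$. So on this face $e$ is close to $0$, and the last coordinate of $\xi$ is close to $-1$.

We fix a large $T$. Then, for every $\omega\in\partial\Omega$,
\begin{equation}\label{eq-boundary}
e(\omega)\le\tfrac13|\xi(\omega)|,\quad\text{and the segment from $\xi(\omega)$ to $-\omega$ avoids $0$.}
\end{equation}

\emph{Step 3: orthogonality.}
For $(\omega,Q)\in\Omega\times O(m)$ and $0\le j<i\le m$, let
$$g_{ij}(\omega,Q)=\int_MY_i(Q\Psi_\omega)\,u_j\,d\bar v.$$
The group $\Sigma$ of diagonal matrices $\epsilon$ with entries $\epsilon_i=\pm1$ acts freely on $O(m)$ from the left, and $g_{ij}(\omega,\epsilon Q)=\epsilon_ig_{ij}(\omega,Q)$. So $g=(g_{ij})$ is a continuous section of a vector bundle over $\Omega\times(\Sigma\backslash O(m))$. The rank of the bundle and the dimension of the base are both $\frac12m(m+1)$.

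Write $g_0=(g_{i0})_i\in\R^m$. For $\omega\in\partial\Omega$, \eqref{ineq-acute} and \eqref{eq-boundary} give
$$\langle g_0,Q\xi\rangle\ge\int_M\langle Y(Q\Psi_\omega),Q\Psi_\omega\rangle\,d\bar v-e\ge\Big(\frac1{\sqrt2}-\frac13\Big)|\xi|>0.$$
We deform $g_0$ linearly to $Q\xi$, and then linearly to $-Q\omega$. Meanwhile we deform each $g_{ij}$ with $j\ge1$ linearly to the matrix entry $Q_{ij}$. This is a homotopy of sections with no zero over $\partial\Omega$.

The final section vanishes exactly when $\omega=0$ and $Q$ is upper triangular, that is, $Q\in\Sigma$. This is a single point of the base. It is a transversal zero, because a skew-symmetric matrix is determined by its entries below the diagonal. The number of zeros modulo $2$ is invariant under such homotopies, so $g$ has a zero $(\omega,Q)$. The map $y=Y(Q\Psi_\omega)$ satisfies \eqref{eq-orth}.

\emph{Step 4: the energy.}
Put $X=Q\Psi_\omega|_M$. Then $|X|\ge1$ by \eqref{ineq-Psi}, and $dX=Q\,d\Phi_\omega$ has operator norm at most $\rho$. Lemma \ref{lem-key} with $L=\rho^{-1}dX$ gives the pointwise bound
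$$\sum_i\alpha_i|\nabla y_i|^2=|d(\Pi\circ X)|^2\le\frac n{n+1}\rho^2.$$
Together with \eqref{ineq-rho}, this proves \eqref{ineq-test}.

Suppose that \eqref{ineq-test} is an equality. Then $H=(\nabla^N\log\rho)^\bot$ by \eqref{ineq-rho}, and equality holds in Lemma \ref{lem-key} at every point. Thus $|X|=1$, so that $\eta=0$ by \eqref{ineq-Psi}. Moreover $\sigma\circ X$ is constant, and $\rho^{-1}dX$ is an isometry into the eigenspace of $A-XX^T$ for the constant $\mu=\sigma/n$.

The image of $dX$ is orthogonal to $X$, so $A\,dX=\mu\,dX$. If $\alpha_i\ne\mu$, then $X_i$ is therefore constant, and it vanishes because $y_i=X_i/\sqrt{\alpha_i+\sigma}$ has mean zero. So the $\mu$-eigenspace of $A$ contains both $X$ and the image of $dX$. Its dimension is thus at least $n+1$, which forces $\mu=\alpha_{n+1}$. Now \eqref{def-sigma} reads $1=\mu+\sigma=(n+1)\alpha_{n+1}$. By \eqref{def-alpha} all $\alpha_i$ are equal, and $y=X=Q\Phi_\omega$.
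\end{proof}

\section{Least total squared curvature of closed curves}

We now prove Theorem \ref{thm-curve}. Curves are parametrized by arclength. We use the hyperboloid model $\HH^2\subset\R^{2,1}$, in which $\langle x,x'\rangle=-\cosh d(x,x')$. A curve $\Gamma$ in $\HH^2$ with unit normal $\nn$ satisfies
\begin{equation}\label{eq-Frenet}
\Gamma''=\kappa\nn+\Gamma,\qquad\nn'=-\kappa\Gamma',\qquad\langle\Gamma'',\Gamma''\rangle=\kappa^2-1.
\end{equation}
A closed curve is \emph{convex} if it runs once around the boundary of a convex domain. We orient it counterclockwise, with $\nn$ pointing inward.

Let $\gamma$ be a closed curve of length $l$ in a Cartan-Hadamard manifold $N$ of curvature $\le-1$. Reshetnyak's theorem \cite{Resh} provides a compact convex set $W\subset\HH^2$, with boundary curve $\tilde\gamma$ of length $l$, and a $1$-Lipschitz map $f:W\to N$ such that $f(\tilde\gamma(s))=\gamma(s)$ for all $s$. We call $\tilde\gamma$ a \emph{majorant} of $\gamma$.

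\begin{lem}[cf. \cite{Ghomi,GS}]\label{lem-major}
A majorant $\tilde\gamma$ of a smooth closed curve $\gamma$ is of class $C^{1,1}$, and its curvature satisfies $0\le\tilde\kappa\le\kappa$ almost everywhere. If $\tilde\gamma$ is smooth and $\tilde\kappa=\kappa>0$, then $f$ preserves distances.
\end{lem}

\begin{proof}
Taylor expansion in normal coordinates gives, uniformly in $s$,
\begin{equation}\label{eq-chord}
d(\gamma(s-h),\gamma(s+h))=2h-\tfrac13\kappa^2(s)h^3+o(h^3).
\end{equation}
Let $x=\tilde\gamma(s)$ and $v_\pm=\tilde\gamma(s\pm h)-x$. The Lorentzian square of a chord of $\HH^2$ of length $d$ is $2\cosh d-2$. Hence $0\le\langle v_\pm,v_\pm\rangle\le h^2+O(h^4)$ and, since $f$ is $1$-Lipschitz,
\begin{equation}\label{ineq-chord}
\langle v_+-v_-,v_+-v_-\rangle\ge4h^2-\tfrac43(\kappa^2(s)-1)h^4+o(h^4).
\end{equation}
By the parallelogram law, $w=v_++v_-$ satisfies $\langle w,w\rangle\le Ch^4$. Also $\langle w,x\rangle=O(h^2)$. The form $\langle w,w\rangle+2\langle w,x\rangle^2$ is positive definite, so the second differences $w$ are uniformly $O(h^2)$. Thus $\tilde\gamma\in C^{1,1}$, and in particular $W$ is not a segment.

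At a point $s$ where $\tilde\gamma'$ is differentiable, the left hand side of \eqref{ineq-chord} equals
$$\iint_{[s-h,s+h]^2}\langle\tilde\gamma'(s_1),\tilde\gamma'(s_2)\rangle\,ds_1ds_2=4h^2-\tfrac43\langle\tilde\gamma''(s),\tilde\gamma''(s)\rangle h^4+o(h^4).$$
Here we wrote the integrand as $1$ minus half the Lorentzian square of $\tilde\gamma'(s_1)-\tilde\gamma'(s_2)$. So $\tilde\kappa\le\kappa$ by \eqref{eq-Frenet}, while $\tilde\kappa\ge0$ by convexity.

For the last assertion we use a Schur type comparison. Let $u(s)=d(\gamma(0),\gamma(s))$, and let $s_*\le l$ be its first positive zero. On $(0,s_*)$ let $\psi\in[0,\pi]$ be the angle between $\gamma'$ and the outward radial direction. It is locally Lipschitz, and $u'=\cos\psi$. Define $\tilde u\ge u$ and $\tilde\psi$ in the same way for $\tilde\gamma$. Hessian comparison gives $u''\ge\coth u\,\sin^2\psi-\kappa\sin\psi$. For the strictly convex curve $\tilde\gamma$ this is an equality, and $0<\tilde\psi<\pi$. Hence, almost everywhere,
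$$\psi'\le\kappa-\coth\tilde u\,\sin\psi,\qquad\tilde\psi'=\kappa-\coth\tilde u\,\sin\tilde\psi.$$
(Where $\psi\in\{0,\pi\}$ and $\psi'$ exists, it is zero.) Both angles tend to $0$ as $s\to0$. While they are below $\frac\pi2$, the function $(\psi-\tilde\psi)_+$ is nonincreasing, so it vanishes near $0$. By Gronwall's inequality it vanishes on $(0,s_*)$. Thus $u'\ge\tilde u'$, which gives $u=\tilde u$ and $s_*=l$.

The base point was arbitrary, so $f$ preserves distances between points of $\partial W$. Being $1$-Lipschitz, it is then isometric on each chord of $W$, and any two points of $W$ lie on a chord.
\end{proof}

It remains to solve the problem in the plane.

\begin{pro}\label{prop-plane}
For each $l>0$, the curve $\Gamma_l$ is well defined up to isometry. It minimizes $\int\kappa^2ds$ among closed $W^{2,2}$ curves of length $l$ in $\HH^2$, and it is the only convex minimizer. Moreover, $\mathcal E$ has the properties stated at the end of Theorem \ref{thm-curve}.
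\end{pro}

\begin{proof}
\emph{Step 1: a convex minimizer exists.}
After applying isometries, a minimizing sequence passes through a fixed point, and it is then bounded in $W^{2,2}$ by \eqref{eq-Frenet}. A subsequence converges weakly in $W^{2,2}$ and strongly in $C^1$. By lower semicontinuity the limit is a minimizer.

Since $\HH^2$ has no closed geodesics, the Lagrange multiplier rule applies to any minimizer. For a local graph, the integrand is quadratic in the second derivative with positive leading coefficient, so the usual bootstrap shows that minimizers are smooth. They satisfy the elastica equation \cite{LS}
\begin{equation}\label{eq-elastica}
2\kappa''+\kappa^3-(2+\beta)\kappa=0
\end{equation}
for some $\beta\in\R$. By Lemma \ref{lem-major}, a majorant of a minimizer is again a minimizer. So there is a convex one.

Let $\Gamma$ be any convex minimizer. At a zero of $\kappa\ge0$ we would have $\kappa'=0$, and then $\kappa\equiv0$ by \eqref{eq-elastica}. Hence $\kappa>0$.

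\emph{Step 2: non-circular convex elasticae are long.}
Suppose that $\Gamma$ is not a circle, and let $a=\max\kappa>b=\min\kappa>0$. Integrating \eqref{eq-elastica} once gives
\begin{equation}\label{eq-first}
4(\kappa')^2=(a^2-\kappa^2)(\kappa^2-b^2),\qquad\beta=\tfrac12(a^2+b^2)-2.
\end{equation}
So, after a shift of $s$, $\kappa=a\dn(as/2,q)$ with $q^2=1-b^2/a^2$. Its least period is $4\KK(q)/a$, and $l$ consists of an integer number $j$ of periods. Since $\int_0^{2\KK}\dn=\pi$ and $\int_0^{2\KK}\dn^2=2\EE$,
\begin{equation}\label{eq-totals}
l=\frac{4j\KK(q)}a,\qquad\int_\Gamma\kappa\,ds=2\pi j,\qquad\int_\Gamma\kappa^2ds=4ja\EE(q).
\end{equation}
By the Gauss-Bonnet theorem, $\Gamma$ encloses the area $\mathcal A=2\pi(j-1)$. Hence $j\ge2$. The isoperimetric inequality in $\HH^2$, which is strict except for circles, gives
$$l^2>4\pi\mathcal A+\mathcal A^2=4\pi^2(j^2-1)\ge12\pi^2.$$
This proves the proposition for $l\le2\sqrt3\,\pi$. From now on, let $l>2\sqrt3\,\pi$.

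\emph{Step 3: long circles do not minimize.}
Write $l=2\pi\varrho$ with $\varrho=\sinh r_0>\sqrt3$. In polar coordinates a curve is $(x_0,\zeta)=(\cosh r,e^{i\vartheta}\sinh r)$. If it is closed of length $l$, then by \eqref{eq-Frenet}
$$\int\kappa^2ds-l-\frac{4\pi^2}l=\mathcal Q(\zeta)-\mathcal Q(x_0),\qquad\mathcal Q(\phi):=\int_0^l\big(|\phi''|^2-\varrho^{-2}|\phi'|^2\big)ds.$$
The form $\mathcal Q$ is diagonal in the Fourier basis. With $\tau=s/\varrho$, its value on $e^{ih\tau}$, $h\in\mathbb Z$, is $l\varrho^{-4}h^2(h^2-1)$. So the coordinates of the circle $r=r_0$ lie in its kernel.

Consider the curves $r=r_0+\varepsilon\cos2\vartheta+c_\varepsilon$, where the constant $c_\varepsilon=O(\varepsilon^2)$ keeps the length equal to $l$. Along them $\vartheta=\tau-\frac\varepsilon2\coth r_0\,\sin2\tau+O(\varepsilon^2)$. At $\varepsilon=0$ we therefore have
$$\partial_\varepsilon x_0=\varrho\cos2\tau,\qquad\partial_\varepsilon\zeta=\tfrac14\cosh r_0\,\big(e^{3i\tau}+3e^{-i\tau}\big).$$
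It follows that
$$\mathcal Q(\zeta)-\mathcal Q(x_0)=\frac{l\varepsilon^2}{\varrho^4}\Big(\frac92(1+\varrho^2)-6\varrho^2\Big)+O(\varepsilon^3)=\frac{3l(3-\varrho^2)}{2\varrho^4}\varepsilon^2+O(\varepsilon^3),$$
which is negative for small $\varepsilon\ne0$. So the minimum is less than $l+4\pi^2/l$, and $\Gamma$ is as in Step 2.

\emph{Step 4: there are exactly two periods.}
By \eqref{eq-Frenet} and \eqref{eq-elastica}, the vector
$$P=2\kappa\Gamma-2\kappa'\Gamma'+(\kappa^2-\beta)\nn$$
is constant; it represents the Killing field of \cite{LS}. By \eqref{eq-first},
\begin{equation}\label{eq-P}
-\langle P,P\rangle=a^2b^2-\beta^2=\tfrac14\big((a+b)^2-4\big)\big(4-(a-b)^2\big).
\end{equation}
The shift of $\Gamma$ by one period is induced by an orientation-preserving isometry of order $j\ge2$. This is a rotation about a point $O$ interior to $\Gamma$, and it fixes $P$. Hence $P=2cO$ for some $c\in\R$. Take polar coordinates about $O$. Pairing $P$ with $\Gamma$ and with $\nn$, we find
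\begin{equation}\label{eq-polar}
\kappa=c\cosh r,\qquad\kappa^2-\beta=2c\,\vartheta'\sinh^2r.
\end{equation}
Thus $c>0$, and $a+b>2$ by \eqref{eq-P}. By convexity $\vartheta'>0$, so $b^2>\beta$. We have shown that
\begin{equation}\label{ineq-range}
a+b>2,\qquad a^2-b^2<4.
\end{equation}
Next,
$$a\EE(q)=\int_0^{\pi/2}\sqrt{a^2\cos^2\phi+b^2\sin^2\phi}\,d\phi\ge\int_0^{\pi/2}(a\cos^2\phi+b\sin^2\phi)\,d\phi>\frac\pi2.$$
So $\int_\Gamma\kappa^2ds>2\pi j\ge4\pi$ by \eqref{eq-totals}.

For comparison, take the convex hull of two disks of radius $\operatorname{arcsinh}1$, placed so that its perimeter is $l$. Its boundary consists of two geodesic segments and two circular arcs. The lines containing the segments are disjoint from the line of centers, since all three are perpendicular to the bisector of the centers. The angle of parallelism at distance $\operatorname{arcsinh}1$ is $\frac\pi4$, so each arc has central angle at most $\frac{3\pi}2$. On the arcs $\kappa^2=2$, and length equals central angle. This curve therefore has $\int\kappa^2ds\le6\pi$. Hence $j=2$, the curvature of $\Gamma$ is \eqref{def-kappa}, and $\int_\Gamma\kappa^2ds=64\KK(q)\EE(q)/l$.

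\emph{Step 5: the modulus is unique.}
Fix $l$, and regard
$$a=\frac{8\KK(q)}l,\quad b=a\sqrt{1-q^2},\quad\beta=\frac{a^2+b^2}2-2,\quad c=\frac12\sqrt{a^2b^2-\beta^2}$$
as functions of $q$. The function $a^2-b^2=a^2q^2$ is increasing. So is $a+b=\frac{16}l\KK\big(\frac{a-b}{a+b}\big)$, where we used Landen's transformation. Hence \eqref{ineq-range} defines an interval $I\subset(0,1)$, on which $c>0$.

For $q\in I$, consider the possibly non-closed curve $\gamma_q$ with curvature $\kappa_q$. Its vector $P$ is constant, and is timelike by \eqref{eq-P}. We place the curves smoothly in $q$ so that $P=2cO$ for a fixed point $O\in\HH^2$. Then \eqref{eq-polar} holds, and $r>0$ because $\kappa_q^2>\beta$. Let $\Theta(q)$ be the increase of $\vartheta$ over $[0,l]$. The derivation of \eqref{ineq-range} did not use minimality. So whenever $\kappa_q$ is the curvature of a closed convex curve of length $l$, we have $q\in I$ and
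\begin{equation}\label{eq-closing}
\Theta(q)=\int_0^l\frac{c\,(\kappa_q^2-\beta)}{2(\kappa_q^2-c^2)}\,ds=2\pi.
\end{equation}
It suffices to show that $\Theta$ is strictly increasing on $I$.

Let $F=(\gamma_q,\gamma_q',\nn)\in SO(2,1)$ be the frame of $\gamma_q$, and put $Z=(\partial_qF)F^{-1}$. Let $J_x$ be the generator of counterclockwise rotations about $x\in\HH^2$, so that $-\frac12\tr(J_xJ_O)=\cosh d(x,O)$. By \eqref{eq-Frenet}, $Z'=(\partial_q\kappa_q)J_{\gamma_q(s)}$. The isometry taking $F(0)$ to $F(l)$ fixes $P$, so it is the rotation $\mathcal R=\exp(\Theta J_O)$. Hence
$$Z(l)=\Theta'(q)J_O+\mathcal RZ(0)\mathcal R^{-1}.$$
We apply the functional $-\frac12\tr(\,\cdot\,J_O)$, which is invariant under conjugation by $\mathcal R$. By \eqref{eq-polar}, this gives
$$\Theta'(q)=\int_0^l\partial_q\kappa_q\,\cosh r\,ds=\frac1{2c}\frac d{dq}\int_0^l\kappa_q^2ds=\frac{32}{cl}(\KK\EE)'(q).$$
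Finally,
$$(\KK\EE)'=\frac{\EE^2-(1-q^2)\KK^2}{q(1-q^2)}>0.$$
Indeed, $\dn(s)\dn(s+\KK)=\sqrt{1-q^2}$, so the arithmetic-geometric mean inequality gives $\EE>\sqrt{1-q^2}\,\KK$. Thus $q_l$ exists and is unique, and $\Gamma=\Gamma_l$.

\emph{Step 6: the limit.}
By \eqref{ineq-range}, $a>1$. So $\KK(q_l)=al/8\to\infty$ as $l\to\infty$, which means that $q_l\to1$ and $b/a\to0$. Then \eqref{ineq-range} gives $a\to2$, and $\mathcal E(l)=8a\EE(q_l)\to16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curve}]
Let $\tilde\gamma$ be a majorant of $\gamma$. By Lemma \ref{lem-major} and Proposition \ref{prop-plane},
$$\int_\gamma\kappa^2ds\ge\int_{\tilde\gamma}\tilde\kappa^2ds\ge\mathcal E(l).$$
If equality holds, then $\tilde\gamma$ is a convex minimizer. So it is congruent to $\Gamma_l$, and $\kappa=\tilde\kappa>0$. By Lemma \ref{lem-major}, $f$ preserves distances. Conversely, a distance-preserving map preserves geodesic curvature by \eqref{eq-chord}. The remaining assertions are part of Proposition \ref{prop-plane}.
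\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-curve}]
Lift $\gamma$ to the universal cover and rescale so that $\delta=-1$. For (1), note that $\mathcal E(l)=l+4\pi^2/l$ when $l\le2\sqrt3\,\pi$, and that $\Gamma_l$ violates \eqref{ineq-curve} for every larger $l$. For (2), note that $\mathcal E(l)\ge4\pi$ for all $l$, with equality only at $l=2\pi$.
\end{proof}

We close with a question that our method leaves open. The examples of Remark \ref{rem-mean} depend on the negative term $\delta$ in \eqref{ineq-main}, and they say nothing about the case $\delta=0$.

\begin{prob}
Does every closed $n$-submanifold of a Cartan-Hadamard manifold satisfy $\lambda_1+\dots+\lambda_{n+1}\le\frac{n(n+1)}{\Vol M}\int_M|H|^2$?
\end{prob}

\end{document}
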